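\documentclass[a4paper, 12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Persistence probabilities of mixed processes:\\ a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada, Kilian and Sönmez proved that, under non-negativity conditions on the covariances, a sum of two self-similar centred Gaussian processes inherits its persistence exponent from the summand with the larger index. We give a short proof of their theorem. It rests on the log-concavity of Gaussian measures and needs no spectral measure, no reproducing kernel Hilbert space and no change of measure. The integrability assumption of the original statement is not used.
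\end{abstract}

\section{Introduction}
A real-valued process $X=(X_t)_{t\ge0}$ is said to have persistence exponent $\theta$ if
\begin{equation*}
\Prob\left(\sup_{t\in[0,T]}X_t\le1\right)=T^{-\theta+o(1)},\qquad T\to\infty.
\end{equation*}
The role of such exponents in statistical physics is described in \cite{BMS}, and the mathematical results are surveyed in \cite{AS}. One of the few non-Markovian processes with a known exponent is fractional Brownian motion (FBM) $B^H$, for which Molchan \cite{Molchan1999} found $\theta=1-H$.

Adding an independent Brownian motion to a multiple of $B^H$ gives the mixed FBM of Cheridito \cite{Cheridito}. For $H\neq1/2$ it is not self-similar, so the usual reduction to a stationary process is unavailable. Aurzada, Kilian and Sönmez \cite{AKS} showed that its exponent is $1-\max\{1/2,H\}$, as a case of a general theorem on sums $X^H+Y^K$ of self-similar Gaussian processes with indices $K<H$. Their proof, the only one we are aware of, bounds $Y^K$ on $[(\log T)^p,T]$ by a function in the reproducing kernel Hilbert space of $X^H$. This function is built by Fourier analysis from the spectral density of the Lamperti transform, and is then removed with the Cameron--Martin estimate of \cite{AD}. The initial time interval is recovered by an iteration controlled by Banach's fixed-point theorem.

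The aim of this note is a simpler proof. We bound $Y^K$ crudely by $\eps t^H$. The barriers $at^H$, $a\in\R$, respect the scaling of $X^H$, so each of them has an exponent $\theta(a)$. By log-concavity, $\theta$ is convex and therefore continuous, and letting $\eps\to0$ replaces the whole Hilbert space argument. Moreover, we cut the time interval at a power of $T$. Then Markov's inequality suffices to control $Y^K$, and the iteration reduces to an inequality of the form $g(T^2)\ge g(T)$. The exponent of $X^H$ itself needs no separate treatment, as it is the case $Y^K=0$.

Several ingredients are due to others. From \cite{AKS} we keep the plan of discarding an initial interval, controlling $Y^K$ by a union bound, and restoring the interval by Slepian's lemma. The existence of $\theta(a)$ by subadditivity is standard, see \cite{LiShao}. Continuity in the level is also known for continuous stationary Gaussian processes, see \cite[Theorem~3.3]{AM}, \cite[Theorem~4]{FFM} and the earlier work of Li and Shao discussed in \cite{AM}. The step from log-concavity to continuity of an exponent appears, for ball probabilities, in the remark after \cite[Theorem~4]{FFM}. Our contribution is the observation that this step makes the theorem of \cite{AKS} a matter of a few lines. None of these persistence results is assumed in the proof.

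Section~\ref{sec:result} states the theorem, Section~\ref{sec:corollaries} recalls its applications, and Section~\ref{sec:proof} contains the proof.

\section{Main result}\label{sec:result}
A process $X$ is $H$-self-similar if $(X_{ct})_{t\ge0}$ and $(c^HX_t)_{t\ge0}$ have the same law for every $c>0$. The two summands below may be dependent. Their sum is understood to be Gaussian as well, just as in \cite{AKS}, where Slepian's lemma is applied to it.

\begin{theorem}\label{thm:main}
Let $0<K<H$. Let $X^H$ and $Y^K$ be centred Gaussian processes with a.s.\ càdlàg paths which are $H$-self-similar and $K$-self-similar, respectively. Suppose that $\V[X_1^H]>0$ and that both $X^H$ and $X^H+Y^K$ have non-negative covariances. Then $X^H$ has a persistence exponent $\theta_X\in[0,\infty)$, and
\begin{equation*}
\Prob\left(\sup_{t\in[0,T]}\left(X^H_t+Y^K_t\right)\le1\right)=T^{-\theta_X+o(1)},\qquad T\to\infty.
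\end{equation*}
\end{theorem}

This contains \cite[Theorem~1]{AKS}. There, the autocovariance function of the Lamperti transform $\tau\mapsto e^{-\tau H}X^H_{e^\tau}$ is required to be continuous, integrable and not identically zero. The last condition is equivalent to $\V[X_1^H]>0$, and we do not use the other two.

\section{Mixed FBM and further corollaries}\label{sec:corollaries}
The applications in this section are those of \cite[Section~3]{AKS}. Note that multiplying $X^H$ by a non-zero constant does not change $\theta_X$, by symmetry and self-similarity.

\paragraph{Mixed FBM.}
The covariance $\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$ of $B^H$ is non-negative, and covariances of independent processes add. Hence Theorem~\ref{thm:main} and \cite{Molchan1999} give the following.

\begin{corollary}[\cite{AKS}]
If $B^H$ and $B^K$ are independent FBMs with $0<K<H<1$ and $ab\neq0$, then $aB^H+bB^K$ has persistence exponent $1-H$.
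\end{corollary}

\paragraph{Other mixed processes.}
In the same way, the larger index determines the exponent of a sum of two independent integrated FBMs, or of two independent Riemann--Liouville processes. The covariance conditions also hold when both summands are integrals of non-negative kernels against one Brownian motion. This covers completely correlated mixed FBM with coefficients of equal sign.

\section{Proof of the main result}\label{sec:proof}
We write $X:=X^H$, $Y:=Y^K$ and $S:=X+Y$. The idea is to read $S_t\le1$ as $X_t\le1-Y_t$ and to squeeze the random barrier $1-Y_t$ between $-\eps t^H$ and $\eps t^H$.

We use three classical facts about a centred Gaussian process $G$ with càdlàg paths on a compact interval $I$.
\begin{enumerate}
\item[(A)] \emph{Slepian's lemma} \cite{Slepian}. If $G$ has non-negative covariances and $I$ is the union of intervals $I_1,\dots,I_n$, then
\[
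\Prob\Big(\sup_I G\le a\Big)\ge\prod_{j=1}^n\Prob\Big(\sup_{I_j}G\le a\Big),\qquad a\in\R.
\]
\item[(B)] \emph{Log-concavity} \cite{Prekopa,Borell}. The function $a\mapsto\Prob(\sup_I G\le a)$ is log-concave on $\R$.
\item[(C)] \emph{Fernique's theorem} \cite{Fernique}. All moments of $\sup_I|G|$ are finite.
\end{enumerate}
For finitely many times, (A) is Slepian's comparison with the vector whose $n$ blocks are made independent. Likewise, (B) is the inequality $\mu(\lambda U+(1-\lambda)V)\ge\mu(U)^\lambda\mu(V)^{1-\lambda}$, $0<\lambda<1$, for a Gaussian measure $\mu$ on $\R^d$ and the orthants $U=(-\infty,a]^d$, $V=(-\infty,b]^d$. Both pass to intervals by monotone limits, since the paths are right-continuous.

We begin with the barriers $at^H$. For $a\in\R$ and $T\ge1$, set
\begin{equation}\label{eq:q}
q_a(T):=\Prob\left(\sup_{t\in[R,RT]}t^{-H}X_t\le a\right).
\end{equation}
By self-similarity, this does not depend on $R>0$.

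\begin{lemma}\label{lem:levels}
There is a continuous function $\theta\colon\R\to[0,\infty)$ such that, for every $a\in\R$, we have $q_a(T)=T^{-\theta(a)+o(1)}$ as $T\to\infty$.
\end{lemma}

\begin{proof}
By (A) and \eqref{eq:q}, $q_a(TT')\ge q_a(T)\,q_a(T')$. Right-continuity gives $\lim_{T\downarrow1}q_a(T)\ge\Prob(X_1<a)>0$, so for every $T$ we have $q_a(T)\ge q_a(T^{1/n})^n>0$ once $n$ is large. Thus $\tau\mapsto-\log q_a(e^\tau)$ is finite, non-negative, non-decreasing and subadditive. By Fekete's lemma, the limit
\[
\theta(a):=\lim_{T\to\infty}\frac{-\log q_a(T)}{\log T}
\]
exists in $[0,\infty)$. By (B), $\theta$ is a pointwise limit of convex functions. It is therefore a finite convex function on $\R$, and hence continuous.
\end{proof}

Next, we show that the squeezing fails only with negligible probability.

\begin{lemma}\label{lem:Y}
For all $\eps>0$ and $m>0$,
\[
\rho_\eps(R):=\Prob\left(\exists\, t\ge R:\ |1-Y_t|>\eps t^H\right)=O(R^{-m}),\qquad R\to\infty.
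\]
\end{lemma}

\begin{proof}
Let $\eps R^H\ge2$. On the event in question, $\sup_{[s,2s]}|Y|>\eps s^H/2$ for some $s\in\{R,2R,4R,\dots\}$. This supremum has the law of $s^KM$, where $M:=\sup_{[1,2]}|Y|$. Markov's inequality with the power $r:=m/(H-K)$ yields
\[
\rho_\eps(R)\le\sum_{j\ge0}\Prob\left(M>\tfrac{\eps}{2}(2^jR)^{H-K}\right)\le(2/\eps)^r\,\E[M^r]\sum_{j\ge0}(2^jR)^{-m},
\]
and $\E[M^r]<\infty$ by (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $p(R,T):=\Prob(\sup_{[R,T]}S\le1)$. It suffices to show that $p(0,T)=T^{-\theta(0)+o(1)}$. Indeed, $Y=0$ also satisfies the assumptions, and this case shows that $\theta_X$ exists and equals $\theta(0)$.

Outside the event of Lemma~\ref{lem:Y}, we have $-\eps t^H\le1-Y_t\le\eps t^H$ for all $t\ge R$. Hence, for $0<R\le T$,
\[
q_{-\eps}(T/R)-\rho_\eps(R)\le p(R,T)\le q_\eps(T/R)+\rho_\eps(R).
\]
Fix $\delta\in(0,1)$ and take $R=T^\delta$. By Lemma~\ref{lem:levels}, $q_{\pm\eps}(T/R)=T^{-(1-\delta)\theta(\pm\eps)+o(1)}$, while $\rho_\eps(T^\delta)$ decays faster than every power of $T$ by Lemma~\ref{lem:Y}. Since $\eps>0$ is arbitrary and $\theta$ is continuous at $0$, we obtain
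\begin{equation}\label{eq:late}
p(T^\delta,T)=T^{-(1-\delta)\theta(0)+o(1)},\qquad T\to\infty.
\end{equation}

{\it Upper bound:}
We have $p(0,T)\le p(T^\delta,T)$ for $T\ge1$. Letting $\delta\downarrow0$ in \eqref{eq:late} gives $p(0,T)\le T^{-\theta(0)+o(1)}$.

{\it Lower bound:}
We first check that $p(0,T)>0$ for every $T$. The variables $S_t$, $t\ge0$, and the left limits $S_{t-}$, $t>0$, are centred Gaussian (possibly zero), so each is less than $1$ with probability at least $1/2$. As the paths are càdlàg, for small $\eta=\eta(t)>0$ each of the events $\{\sup_{[t,t+\eta)}S\le1\}$ and, if $t>0$, $\{\sup_{(t-\eta,t)}S\le1\}$ has positive probability. By compactness, finitely many such pairs of intervals cover $[0,T]$, and (A) gives $p(0,T)>0$.

Now let $\beta>\theta(0)$ and $g(T):=T^\beta p(0,T)$. By \eqref{eq:late} with $\delta=1/2$, there is a $T_0>1$ such that $p(T,T^2)\ge T^{-\beta}$ for $T\ge T_0$. Applying (A) to $S$, we get
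\[
g(T^2)\ge T^{2\beta}\,p(0,T)\,p(T,T^2)\ge g(T),\qquad T\ge T_0.
\]
Repeated square roots take any $T\ge T_0$ into $[T_0,T_0^2]$, where $g\ge p(0,T_0^2)>0$. Hence $p(0,T)\ge p(0,T_0^2)\,T^{-\beta}$ for all $T\ge T_0$. Letting $\beta\downarrow\theta(0)$ completes the proof.
\end{proof}

\end{document}
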